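# A Buchdahl theorem for rotating and time-dependent relativistic continua

Claude

*Autonomous unpublished manuscript*

**Junction conditions, maximal slicings, and the distance to the Kerr horizon**

**Abstract.** We prove that a relativistic continuum which obeys the dominant energy condition, and which light crosses in bounded time, cannot be matched to a subextremal Kerr exterior arbitrarily close to the horizon. No spatial symmetry and no constitutive law are assumed. The result holds for all stationary bodies, with ergoregions and internal interfaces allowed. It also holds for smooth bodies with arbitrary time dependence if the strong energy condition is added. It follows from a quasi-local criterion which involves only the Israel-Darmois data of an enclosing world-tube and is stable under perturbation of these data. When the criterion is met, the volume of maximal slices grows linearly in time, as it does inside a black hole. In the smooth case with the strong energy condition, the time needed by light to escape diverges as well. The proof combines a virial inequality for the Gibbons-Hawking-York integrand with a spinorial bound on the product of the total null expansions of a sphere.

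**Contents.** 1. Introduction. 2. World-tubes and their boundary data. 3. An inequality for the null expansions. 4. Maximal slicings inside a supercritical boundary. 5. Existence of maximal slicings and main theorem. 6. Examples. 7. Conclusion.

## 1 Introduction

An isolated body in general relativity is described by gluing the world-tube of a continuum to a vacuum spacetime. The junction conditions, together with the equations of fluids and elastic solids, follow from an action containing the Gibbons-Hawking-York (GHY) boundary term, see Gay-Balmaz [2022]. A basic question is which exteriors reasonable matter can produce in this way. In particular, one wants to know whether a body can end arbitrarily close to the horizon of its own exterior field. Such a body would be very hard to distinguish from a black hole. The interpretation of dark compact objects relies on the belief that ordinary matter cannot do this, see Cardoso and Pani [2019].

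The classical theorems behind this belief, starting with Buchdahl [1959], concern static and spherically symmetric bodies. Astrophysical objects rotate, and their interiors need be neither symmetric nor at rest. The classical proofs integrate ordinary differential equations in the radius and do not apply to them.

**Goal of the paper.** Our purpose is to prove a Buchdahl theorem without these restrictions. Consider a body which satisfies the dominant energy condition and which light crosses in uniformly bounded time. Suppose that it is matched, along the Boyer-Lindquist radius $r=R$, to the Kerr metric with $|a|<M$ and horizon radius $r_+$. We show that

$$
R-r_+\;>\;10^{-13}\,\frac{(M^2-a^2)^2}{M^3}\tag{1.1}
$$

in each of the following cases:

- the body is stationary;
- the body is smooth and satisfies the strong energy condition, its time dependence being arbitrary.

For $a=0$ we obtain $2M/R<1-10^{-8}$. These constants are not optimal, but they are independent of the matter model. For a nonrotating exterior of ten solar masses they keep the matching surface several metres away from the horizon, whereas black hole mimickers are often placed at a Planck length from it.

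Inequality (1.1) is a special case of Theorem 5.3, which applies to general timelike boundaries. In particular, the exterior need only be close to Kerr, so that a small amount of radiation or accretion is allowed.

The proof follows the maximal slices spanning the boundary. The main difficulty is that, without symmetry, these slices meet the boundary at an unknown hyperbolic angle $\eta$ which varies over the sphere. A virial inequality shows that, near the horizon, $|\eta|$ must be large on most of the sphere for most of the time. A second inequality, obtained by applying Witten's argument with a rescaled second fundamental form, shows that $\eta$ cannot be large with both signs at once. One sign must therefore prevail, and this forces the volume to grow. The focusing of light rays then converts the growth of the volume into a growth of the escape time.

**Compactness bounds and quasi-local inequalities.** Buchdahl's bound $2M/R\le 8/9$ assumes an isotropic pressure and a nonincreasing density. Andréasson [2008] and Karageorgis and Stalker [2008] obtained sharp bounds for anisotropic matter, and Alho, Natário, Pani and Raposo [2022] studied elastic balls. All these works are static and spherically symmetric. Lemos and Zaslavskii [2007] argued that a nonextremal black hole limit requires divergent stresses. Meinel [2006] found that, for rigidly rotating fluids, the extreme Kerr metric is the only possible Kerr limit. This limit occurs for the disk of Neugebauer and Meinel [1993], which is consistent with the degeneration of (1.1) at $|a|=M$. We know of no earlier bound for rotating or time-dependent bodies without spatial symmetry.

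Several of our tools are borrowed. Lemma 3.2 adapts the argument of Witten [1981] in the form given by Hijazi and Montiel [2014] and Hijazi, Montiel and Raulot [2015]. Theorem 3.1 belongs to the family of bounds on the total mean curvature initiated by Shi and Tam [2002]. Recent spacetime versions, due to Raulot [2026] and Chow [2026], control the norm of the mean curvature vector. That norm is small near a horizon and does not detect $\eta$. The combination of a conformal change with a positive mass argument goes back to static uniqueness theory, see Bunting and Masood-ul-Alam [1987]. The gradient estimate of §5 is that of Bartnik [1984]. The linear growth of the volume inside a Schwarzschild black hole is computed in Christodoulou and Rovelli [2015].

## 2 World-tubes and their boundary data

### 2.1 Geometric setting

We take $G=c=1$. Let $\mathcal B$ be a compact, connected, oriented 3-manifold whose boundary $\Sigma$ is a 2-sphere. A *body* is a Lorentzian metric $\mathsf g$ on the world-tube $\mathcal N=\mathbb R\times\mathcal B$ for which $\partial_t$ is future directed timelike and the level sets of $t$ are spacelike. We write $\Sigma_t=\{t\}\times\Sigma$.

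The metric is assumed to be $C^1$. It is smooth up to $\partial\mathcal N$, and up to each side of finitely many disjoint interior interfaces $\mathbb R\times F_i$, with $F_i$ closed surfaces. This is the regularity provided by the Israel-Darmois conditions in adapted coordinates. The body is *smooth* if there are no interfaces. The tube may contain vacuum regions, and $\partial_t$ need not be the velocity of the matter.

The stress-energy tensor is $\mathfrak T=Ein/8\pi$. The *dominant energy condition* (DEC) requires $\mathfrak T(Y,Y')\ge0$ for all future causal $Y,Y'$. The *strong energy condition* (SEC) requires $Ric(Y,Y)\ge0$ for all timelike $Y$.

A body is *stationary* if it admits a smooth one-parameter group of isometries $\phi_\tau$ with $t\circ\phi_\tau=t+\tau$. The orbits need not be timelike. It is *time-periodic* if one such isometry exists for some $\tau>0$.

**The echo time.** For $p\in\mathcal N$ we define

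$$
t_+(p)=\inf\{t\mid \Sigma_t\cap J^+(p)\neq\emptyset\},\qquad t_-(p)=\sup\{t\mid \Sigma_t\cap J^-(p)\neq\emptyset\}.
$$

The *echo time* of the body is

$$
T=\sup_{p\in\mathcal N}\big(t_+(p)-t_-(p)\big)\in(0,\infty].
$$

It bounds the duration of the shortest round trip from the boundary to any event. It is infinite if $\mathcal N$ contains a black or white hole, that is, an event with $t_+=\infty$ or $t_-=-\infty$. For a stationary body the converse holds too, since $t_+-t_-$ is then invariant and upper semicontinuous, and $\{t=0\}$ is compact.

### 2.2 Boundary data

Let $\nu$ be the outward unit normal of $\partial\mathcal N$, and let $U$ be the future unit normal of $\Sigma_t$ within $\partial\mathcal N$. We set $\alpha=1/U(t)$ and $X=\alpha U$, so that the flow of $X$ carries the spheres $\Sigma_t$ into each other. We define

$$
H=\operatorname{div}_\Sigma\nu,\qquad \Theta=\operatorname{div}_\Sigma U,\qquad k=H+\mathsf g(\nabla_UU,\nu),\qquad \omega(Z)=\mathsf g(\nabla_ZU,\nu),
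$$

for $Z$ tangent to $\Sigma_t$. Here $k$ is the trace of the extrinsic curvature of $\partial\mathcal N$, that is, the GHY integrand. We denote by $\chi$ the function with zero mean in the Hodge decomposition $\omega=d\chi+*d\chi'$ on $\Sigma_t$.

The metric of $\Sigma_t$ can be written as $\lambda^2\gamma_0$, with $\gamma_0$ a round metric of radius one. The *conformal radius* $L(t)$ is the infimum of $\max\lambda$ over all such representations.

Averages on $\Sigma_t$ are defined by

$$
\langle f\rangle=\frac1I\int_{\Sigma_t}f\,\frac{dA}{\alpha},\qquad I(t)=\int_{\Sigma_t}\frac{dA}{\alpha}.
$$

They satisfy

$$
\frac d{dt}\langle f\rangle=\langle Xf+mf\rangle,\qquad m=\alpha\Theta-X(\log\alpha)-I'/I,\qquad\langle m\rangle=0.\tag{2.1}
$$

All these quantities are determined by the spheres $\Sigma_t$ and by the induced metric and extrinsic curvature of $\partial\mathcal N$. By the junction conditions, they can be computed from the exterior solution.

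**Definition 2.1 (Supercritical boundary).** *The boundary is supercritical if $\alpha k$, $\alpha\Theta$, $X(\log\alpha)$ are bounded for $t\geq0$, and if there are positive constants $\kappa,h,\Gamma,w_\pm$ and $\theta\in(0,1)$ such that, for all $t\ge0$,*

$$
\alpha k\ge\kappa,\qquad \alpha(H-|\Theta|)\ge h\,e^{|\chi|},\qquad \frac{16\pi L}{I}+\frac\pi2\langle|m|\rangle\le\Gamma,\qquad w_-\le I\alpha^2\le w_+,\tag{2.2}
$$

*and, with $b=\sqrt{w_+/w_-}$,*

$$
(1-\theta)\,h\,\kappa^{1+\theta}>(2b)^{1+\theta}\,\Gamma^{2+\theta}.\tag{2.3}
$$

As the boundary approaches a subextremal Kerr horizon, $\kappa$ stays of the order of the surface gravity, while $h\sim\alpha^2$ and $\Gamma\sim\alpha$. Hence (2.3) holds when $\alpha$ is small, see §6. It will be convenient to write (2.3) as

$$
\kappa>2b\,\Gamma Q,\qquad Q:=\Big(\frac{\Gamma}{(1-\theta)h}\Big)^{\frac1{1+\theta}}.\tag{2.4}
$$

### 2.3 Maximal slices

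A *slice* spanning $\Sigma_{t_0}$ is a spacelike graph $\{t=f(x)\}$ over $\mathcal B$ with $f=t_0$ on $\Sigma$. We denote by $g$, $n$, $K=\nabla n$ and $\operatorname{Scal}$ its metric, future unit normal, second fundamental form and scalar curvature. The slice is *maximal* if $\operatorname{tr}K=0$.

Fix $p>3$. By elliptic regularity, a maximal $W^{2,p}$ graph is of class $W^{3,p}$, and is smooth away from the interfaces. Thus $g\in W^{2,p}$ and $K\in W^{1,p}$. The identities below hold almost everywhere, and we use the maximum principles for $W^{2,p}$ functions, see Gilbarg and Trudinger [2001, Chapter 9].

Let $\rho=\mathfrak T(n,n)$. The DEC bounds the momentum density and each principal stress by $\rho$, so that $Ric(n,n)\le16\pi\rho$. On a maximal slice the constraint equations therefore give

$$
\operatorname{Scal}=|K|^2+16\pi\rho,\qquad|\operatorname{div}K|\le8\pi\rho,\qquad q:=|K|^2+Ric(n,n)\le\operatorname{Scal}.\tag{2.5}
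$$

A *maximal slicing* is a $C^1$ curve $t\in[0,\infty)\mapsto f_t\in W^{2,p}(\mathcal B)$, with $\partial_tf_t>0$, whose graphs $\mathcal S_t$ are maximal slices spanning $\Sigma_t$. We denote by $V(t)$ the volume of $\mathcal S_t$. The lapse $N>0$ of the slicing satisfies

$$
\Delta N=qN.\tag{2.6}
$$

Let $s$ be the outward unit normal of $\Sigma_t$ in $\mathcal S_t$, and let $H_s=\operatorname{div}_\Sigma s$. The *boundary angle* $\eta$ is defined by

$$
n=\cosh\eta\,U+\sinh\eta\,\nu,\qquad s=\sinh\eta\,U+\cosh\eta\,\nu.\tag{2.7}
$$

**Lemma 2.2.** *The following formulas hold on $\Sigma_t$:*

**(1)** $H_s\pm\operatorname{tr}_\Sigma K=(H\pm\Theta)e^{\pm\eta}$ *and* $K(s,\cdot)|_{T\Sigma_t}=d\eta+\omega$;

**(2)** $N=\alpha\cosh\eta$ *and* $V'=-\int_{\Sigma_t}\alpha\sinh\eta\,dA$;

**(3)** $s(N)=X\eta+\alpha k-\alpha H_s\cosh\eta$.

*Proof.* For **(1)**, insert (2.7) in $H_s=\operatorname{div}_\Sigma s$, $\operatorname{tr}_\Sigma K=\operatorname{div}_\Sigma n$ and $K(s,Z)=\mathsf g(\nabla_Zn,s)$.

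For **(2)**, parametrize the slicing so that the boundary points move along $X$. Then $X=Nn+\beta$, with $N=\alpha\cosh\eta$ and $\beta=-\alpha\sinh\eta\,s$. Since $\operatorname{tr}K=0$, the variation of the volume is the flux of $\beta$.

For **(3)**, we compute $\mathsf g(\nabla_Xn,s)$ in two ways. By (2.7) it equals $X\eta+\alpha(k-H)$. Differentiating the orthogonality of $n$ to the slices shows that it also equals

$$
s(N)+K(s,\beta)=s(N)+\alpha\sinh\eta\operatorname{tr}_\Sigma K.
$$

Finally, $\sinh\eta\operatorname{tr}_\Sigma K=H_s\cosh\eta-H$ by **(1)**. ∎

## 3 An inequality for the null expansions

In this section we consider a single data set $(g,K)$ on $\mathcal B$, with $g\in W^{2,p}$ and $K\in W^{1,p}$, both smooth near $\Sigma$. We write

$$
H_\pm=H_s\pm\operatorname{tr}_\Sigma K,\qquad K(s,\cdot)|_{T\Sigma}=d\varphi+*d\varphi'.
$$

**Theorem 3.1.** *Assume that $\operatorname{tr}K=0$, that $\operatorname{Scal}\ge|K|^2+2|\operatorname{div}K|$, and that $H_\pm>0$. If $L$ is the conformal radius of $\Sigma$, then*

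$$
\int_\Sigma H_+e^{-\varphi}\,dA\;\int_\Sigma H_-e^{\varphi}\,dA\le(8\pi L)^2.\tag{3.1}
$$

*In particular, $\int_\Sigma H_s\,dA\le8\pi L$ whenever $\operatorname{Scal}\ge0$ and $H_s>0$.*

We split the proof into a lemma on $\mathcal B$ and a lemma on $\Sigma$.

**Spinors.** Let $\mathbb S$ be the rank two spinor bundle of $(\mathcal B,g)$, for any spin structure. We normalize the Clifford multiplication so that $\sigma(Z)$ is Hermitian and $\sigma(Z)^2=|Z|^2$, and we set $D=\sum_i\sigma(e_i)\nabla_{e_i}$.

Along $\Sigma$ we decompose $\psi=\psi_++\psi_-$ according to the eigenbundles $\mathbb S_\pm$ of $\sigma(s)$. The Dirac operator of $\Sigma$ is $\mathsf D=\sum_a\sigma(e_a)\sigma(s)\nabla^\Sigma_{e_a}$. It is self-adjoint and exchanges $\mathbb S_+$ and $\mathbb S_-$. The Schrödinger-Lichnerowicz formula reads

$$
\int_{\mathcal B}\Big(|\nabla\psi|^2+\tfrac14\operatorname{Scal}|\psi|^2-|D\psi|^2\Big)=\int_\Sigma\Big(2\operatorname{Re}(\mathsf D\psi_+,\psi_-)-\tfrac12H_s|\psi|^2\Big).\tag{3.2}
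$$

**Lemma 3.2.** *Under the hypotheses of Theorem 3.1, set $A=H_+e^{-\varphi}$ and $B=H_-e^{\varphi}$. Then every smooth section $\Psi$ of $\mathbb S_+$ satisfies*

$$
\int_\Sigma A|\Psi|^2\,dA\le4\int_\Sigma\frac{|\mathsf D\Psi|^2}{B}\,dA.\tag{3.3}
$$

*Proof.* We first solve $D\psi=0$ with $\psi_+$ prescribed. For smooth metrics, $\psi_+=0$ is an elliptic boundary condition for $D$, of index zero, see Hijazi and Montiel [2014]. The index is unchanged when $g$ is approximated in $C^1$. Since $\operatorname{Scal}\ge0$ and $H_s>0$, formula (3.2) shows that $\|D\psi\|_{L^2}$ controls $\|\psi\|_{H^1}$ when $\psi_+=0$. The problem is therefore uniquely solvable, and its solution is smooth near $\Sigma$.

Define the vector field $j$ by $g(j,Z)=(\sigma(Z)\psi,\psi)$, so that $|j|=|\psi|^2$. We have

$$
\sum_i\big|\nabla_{e_i}\psi+\tfrac12\sigma(Ke_i)\psi\big|^2=|\nabla\psi|^2+\tfrac14|K|^2|\psi|^2+\tfrac12\operatorname{div}(Kj)-\tfrac12(\operatorname{div}K)(j).
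$$

We integrate this identity and use (3.2) together with $\operatorname{Scal}\ge|K|^2+2|\operatorname{div}K|$. This gives

$$
0\le\int_\Sigma\Big(2\operatorname{Re}(\mathsf D\psi_+,\psi_-)-\tfrac12H_s|\psi|^2+\tfrac12K(s,j)\Big).
$$

Since $K(s,s)=-\operatorname{tr}_\Sigma K$, we have

$$
K(s,j)=-\operatorname{tr}_\Sigma K\,\big(|\psi_+|^2-|\psi_-|^2\big)+2\operatorname{Re}\big(\sigma(d\varphi+*d\varphi')\psi_+,\psi_-\big).
$$

With $P=\mathsf D+\frac12\sigma(d\varphi+*d\varphi')$, we obtain

$$
0\le\int_\Sigma\Big(2\operatorname{Re}(P\psi_+,\psi_-)-\tfrac12H_+|\psi_+|^2-\tfrac12H_-|\psi_-|^2\Big)\le\int_\Sigma\Big(\frac{2|P\psi_+|^2}{H_-}-\tfrac12H_+|\psi_+|^2\Big).
$$

On $\mathbb S_+$ we have $\sigma(*d\varphi')=\pm i\,\sigma(d\varphi')$, the sign being fixed by the orientation. Hence $P\psi_+=e^{-f}\mathsf D(e^f\psi_+)$ with $f=(\varphi\pm i\varphi')/2$. The choice $\psi_+=e^{-f}\Psi$ yields (3.3). ∎

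**Lemma 3.3.** *Let $A,B$ be smooth positive functions on $(\Sigma,\lambda^2\gamma_0)$ for which (3.3) holds. Then*

$$
\int_\Sigma\frac A\lambda\,dA\;\int_\Sigma\frac B\lambda\,dA\le(8\pi)^2.
$$

*Proof.* In a suitably oriented stereographic coordinate $z$, the metric is $\Lambda^2|dz|^2$ with $\Lambda=2\lambda/(1+|z|^2)$. The bundle $\mathbb S_+$ is the holomorphic line bundle of degree $-1$. Its smooth sections are represented by the smooth functions $u(z)$ for which $zu$ is smooth at $z=\infty$, and

$$
|\Psi|^2=|u|^2/\Lambda,\qquad|\mathsf D\Psi|^2=4|\partial_{\bar z}u|^2/\Lambda^3.
$$

Thus (3.3) becomes

$$
\int_{\mathbb C}A\Lambda|u|^2\le16\int_{\mathbb C}\frac{|\partial_{\bar z}u|^2}{B\Lambda}.\tag{3.4}
$$

The operator $\bar\partial$ is invertible on this bundle. In other words, $\partial_{\bar z}u=F$ has a unique such solution whenever $F$ is smooth and $z\bar z^2F$ is smooth at infinity. Both $F=B\Lambda/(1+|z|^2)$ and $zF$ have this property. Let $u_1$ and $u_2$ be the corresponding solutions.

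The function $zu_1-u_2$ is entire and bounded, hence constant. By Stokes' theorem its value is $\lim_{z\to\infty}zu_1=\pi^{-1}\int F$. The Cauchy-Schwarz inequality then gives

$$
|u_1|^2+|u_2|^2\ge\frac{(\int F)^2}{\pi^2(1+|z|^2)}.
$$

Adding the inequalities (3.4) for $u_1$ and $u_2$, we get

$$
\frac{(\int F)^2}{\pi^2}\int_{\mathbb C}\frac{A\Lambda}{1+|z|^2}\le16\int_{\mathbb C}\frac{F^2(1+|z|^2)}{B\Lambda}=16\int F.
$$

The result follows because $\Lambda/(1+|z|^2)=\Lambda^2/2\lambda$. ∎

**Proof of Theorem 3.1.** Combine Lemmas 3.2 and 3.3, bound $\lambda$ by its maximum, and take the infimum over $\gamma_0$. The last assertion is the case $K=0$. ∎

## 4 Maximal slicings inside a supercritical boundary

Throughout this section the body satisfies the DEC and $\mathcal S_t$ is a maximal slicing.

### 4.1 Two inequalities for the boundary angle

**Proposition 4.1 (Virial inequality).** *If $H>|\Theta|$ on $\Sigma_t$, then*

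$$
\int_{\Sigma_t}\Big(\frac{X\eta}{\alpha\cosh\eta}+\frac k{\cosh\eta}+H_s\Big)dA\le16\pi L.\tag{4.1}
$$

*Proof.* By Lemma 2.2 **(1)** we have $H_s>0$. Let $y$ solve $-8\Delta y+\operatorname{Scal}\,y=0$ on $\mathcal S_t$, with $y=1$ on $\Sigma_t$. Since $\operatorname{Scal}\ge0$, we have $0<y\le1$ and $s(y)\ge0$.

The metric $y^4g$ is scalar flat. It induces the same metric on $\Sigma_t$ as $g$, and its boundary mean curvature is $H_s+4s(y)>0$. Theorem 3.1 gives

$$
\int_{\Sigma_t}\big(H_s+4s(y)\big)\,dA\le8\pi L.
$$

On the other hand, (2.5) and (2.6) give

$$
\operatorname{div}(y^2\nabla\log N)=qy^2+|\nabla y|^2-|\nabla y-y\nabla\log N|^2\le\operatorname{Scal}\,y^2+8|\nabla y|^2=8\operatorname{div}(y\nabla y).
$$

Integrating over $\mathcal S_t$, we find

$$
\int_{\Sigma_t}s(\log N)\,dA\le8\int_{\Sigma_t}s(y)\,dA\le16\pi L-2\int_{\Sigma_t}H_s\,dA.
$$

Inserting Lemma 2.2 **(2)** and **(3)** yields (4.1). ∎

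The first term of (4.1) involves the derivative of a *bounded* function of $\eta$. To exploit this, we introduce

$$
\Phi=\frac2\pi\langle\arctan e^\eta\rangle\in(0,1),\qquad S=\Big\langle\frac1{\cosh\eta}\Big\rangle,\qquad P_\pm=\langle e^{\pm\eta}\rangle.
$$

**Proposition 4.2.** *If (2.2) holds, then for all $t\ge0$:*

**(1)** $\pi\Phi'+\kappa S\le\Gamma$;

**(2)** $P_+P_-\le Q^2$;

**(3)** $\Phi^2\le\frac12P_+S$ *and* $(1-\Phi)^2\le\frac12P_-S$;

**(4)** $\langle\cosh\eta\rangle\le\Gamma/2h$.

*Proof.* Let $\vartheta=2\arctan e^\eta\in(0,\pi)$, so that $d\vartheta/d\eta=1/\cosh\eta$. By (2.1),

$$
\pi\Phi'=\langle X\vartheta\rangle+\langle m(\vartheta-\tfrac\pi2)\rangle\le\langle X\vartheta\rangle+\tfrac\pi2\langle|m|\rangle.
$$

Dividing (4.1) by $I$ and dropping $H_s>0$, we obtain **(1)**.

To prove **(2)**, we apply Theorem 3.1 to the data $(g,\theta K)$. By (2.5) they satisfy $\operatorname{Scal}\ge|\theta K|^2+2|\operatorname{div}(\theta K)|$. By Lemma 2.2 **(1)**, for these data $\varphi=\theta(\eta+\chi)$ and

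$$
H_\pm=\tfrac{1+\theta}2(H\pm\Theta)e^{\pm\eta}+\tfrac{1-\theta}2(H\mp\Theta)e^{\mp\eta}>0.
$$

Keeping only the second term and using (2.2), we get

$$
H_\pm e^{\mp\varphi}\ge\frac{(1-\theta)h}{2\alpha}\,e^{\mp(1+\theta)\eta}.
$$

Jensen's inequality and (3.1) now give

$$
(P_+P_-)^{1+\theta}\le\langle e^{(1+\theta)\eta}\rangle\langle e^{-(1+\theta)\eta}\rangle\le\Big(\frac{16\pi L}{(1-\theta)hI}\Big)^2\le Q^{2(1+\theta)}.
$$

For **(3)**, we use $\vartheta/\pi\le\sin(\vartheta/2)=\big(e^\eta/2\cosh\eta\big)^{1/2}$ and the Cauchy-Schwarz inequality. The second bound follows by changing the sign of $\eta$.

For **(4)**, we combine $\int H_s\,dA\le8\pi L$ with $H_s\ge(H-|\Theta|)\cosh\eta\ge h\alpha^{-1}\cosh\eta$. ∎

**Remark 4.3 (The role of $\theta$).** For $\theta=1$, inequality (3.1) does not involve $\eta$ at all. For $\theta=0$, it does not distinguish between the two signs of $\eta$. Only the intermediate values penalize the simultaneous presence of large positive and large negative angles.

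### 4.2 Growth of the volume

**Theorem 4.4.** *If the DEC holds and the boundary is supercritical, then every maximal slicing satisfies*

$$
\liminf_{t\to\infty}\frac{V(t)}t\;\ge\;\frac{w_-\kappa}{4\Gamma}\Big(1-\frac{4b^2\Gamma^2Q^2}{\kappa^2}\Big)>0.\tag{4.2}
$$

*Proof.* Consider the function

$$
F(x)=\frac{w_-}{4x}\big(1-4b^2Q^2x^2\big),\qquad x>0.
$$

It is convex and decreasing. The right hand side of (4.2) is $F(\Gamma/\kappa)$, which is positive by (2.4).

We first bound the time average of $F(S)$. Integrating Proposition 4.2 **(1)** over $[t_1,t_2]$ shows that the average of $S$ is at most $\Gamma/\kappa+\pi/\big(\kappa(t_2-t_1)\big)$. By Jensen's inequality,

$$
\int_{t_1}^{t_2}F(S)\,dt\ge(t_2-t_1)\,F\Big(\frac\Gamma\kappa+\frac{\pi}{\kappa(t_2-t_1)}\Big).\tag{4.3}
$$

Next we compare $V'$ with $F(S)$. By Lemma 2.2 **(2)**, $V'=\frac12\langle I\alpha^2(e^{-\eta}-e^\eta)\rangle$. If $\Phi\le\frac12$, Proposition 4.2 **(2)** and **(3)** give $P_-\ge1/2S$ and $P_+\le2Q^2S$. Hence

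$$
V'\ge\tfrac12w_-\big(P_--b^2P_+\big)\ge F(S)\qquad\text{if }\Phi\le\tfrac12.\tag{4.4}
$$

Symmetrically, $-V'\ge F(S)$ if $\Phi\ge\frac12$.

If $\Phi\ge\frac12$ held for all $t\ge0$, then (4.3) would make $V$ negative for large $t$. So there is a time $t_1$ with $\Phi(t_1)<\frac12$.

At any time where $\Phi=\frac12$, Proposition 4.2 **(2)** and **(3)** give $S\ge1/2Q$. Then **(1)** and (2.4) give

$$
\pi\Phi'\le\Gamma-\frac{\kappa}{2Q}<0.
$$

Therefore $\Phi$ cannot return to $\frac12$ from below, and $\Phi<\frac12$ for all $t\ge t_1$. The conclusion follows from (4.3) and (4.4). ∎

### 4.3 Growth of the escape time

The *escape time* from $\mathcal S_t$ is $T(t)=\sup_{\mathcal S_t}t_+-t$.

**Theorem 4.5.** *Assume that the body is smooth, satisfies the DEC and the SEC, and has a supercritical boundary. Then every maximal slicing satisfies*

$$
V(t)\le C\big(1+T(t)^2\big),\tag{4.5}
$$

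*where $C$ depends only on the bounds in Definition 2.1. Consequently $\liminf_{t\to\infty}T(t)/\sqrt t>0$.*

*Proof.* The SEC gives $q\ge|K|^2\geq0$. The linearized maximal surface equation is then invertible, so the slicing is smooth in $t$. Fix $t_0$ with $T_0=T(t_0)<\infty$, and set $t_1=t_0+T_0$.

(1) *Energy of the lapse.* By Lemma 2.2 **(2)** and Proposition 4.2 **(4)**,

$$
|V'|\le C,\qquad\int_{\Sigma_t}\alpha e^\eta\,dA\le C.\tag{4.6}
$$

Let $\mathcal E(t)=\int_{\mathcal S_t}(|\nabla N|^2+N^2|K|^2)$. From (2.6), Lemma 2.2 and $H_s>0$ we get

$$
\mathcal E\le\int_{\Sigma_t}N\,s(N)\,dA\le\int_{\Sigma_t}\big(\alpha X(\sinh\eta)+\alpha^2k\cosh\eta\big)\,dA\le-V''+C.
$$

In the last step we used Proposition 4.2 **(4)** and the bounds on $\alpha k$, $\alpha\Theta$, $X(\log\alpha)$ and $I\alpha^2$. With (4.6), this gives

$$
\int_{t_0}^{t_1}\mathcal E\,dt\le C(1+T_0).\tag{4.7}
$$

(2) *Fastest light rays.* For $\tau\in[t_0,t_1]$ and $x\in\Sigma_\tau$, let $\gamma_{\tau,x}$ be the null geodesic which arrives at $x$ in the direction $U+\nu$. We parametrize it so that $\gamma_{\tau,x}(t)\in\mathcal S_t$. We call $(\tau,x)$ *optimal* if the geodesic extends back to $\mathcal S_{t_0}$ and $t_+(\gamma_{\tau,x}(t_0))=\tau$.

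By compactness, each interior point $p\in\mathcal S_{t_0}$ is joined to $\Sigma_{t_+(p)}$ by a causal curve, and this curve meets $\partial\mathcal N$ only at its endpoint. It cannot be deformed into a timelike curve from $p$ to the same sphere, since an earlier arrival would then be possible. By O'Neill [1983, Theorem 10.51], it is a null geodesic normal to that sphere, with no focal point strictly between its ends. Hence the points $\gamma_{\tau,x}(t_0)$, with $(\tau,x)$ optimal, cover the interior of $\mathcal S_{t_0}$.

Two distinct optimal geodesics cannot meet at a time $t>t_0$. Indeed, they would have the same value of $\tau$, namely the value of $t_+$ at the meeting point. Switching from one to the other would give a broken causal curve, which could be deformed into a timelike one.

(3) *Transport of the volume.* Let $J(t)$ be the Jacobian of $(\tau,x)\mapsto\gamma_{\tau,x}(t)\in\mathcal S_t$ with respect to $d\tau\,dA$. Along an optimal geodesic it does not vanish for $t>t_0$. This holds because there is no focal point, and because the product of the $\tau$-variation with the affine tangent is conserved and is nonzero at the boundary.

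The velocity of the geodesic is $N(n+\xi)$, where $\xi$ is the unit normal, in $\mathcal S_t$, of the wave fronts $\{\tau=\text{const}\}$. Since $\operatorname{tr}K=0$,

$$
\partial_t\log J=\operatorname{div}(N\xi).
$$

The null expansion of the fronts is $\operatorname{div}\xi-K(\xi,\xi)$. It is positive on $\Sigma_\tau$, because $H+\Theta>0$. By the Raychaudhuri equation it is also positive at earlier times. Therefore

$$
\partial_tJ\ge-J\big(|\nabla N|+N|K|\big).
$$

At $t=\tau$ we have $J=N+\alpha\sinh\eta=\alpha e^\eta$, the speed of the light ray relative to the boundary.

We integrate first over $t\in[t_0,\tau]$ and then over the optimal parameters. By the covering and injectivity properties of step (2),

$$
V(t_0)\le\int_{t_0}^{t_1}\!\!\int_{\Sigma_\tau}\alpha e^\eta\,dA\,d\tau+\int_{t_0}^{t_1}\!\!\int_{\mathcal S_t}\big(|\nabla N|+N|K|\big)\,dt.
$$

The inner integral in the last term is at most $\sqrt{2V\mathcal E}$. Using (4.6) and (4.7), we obtain

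$$
V(t_0)\le CT_0+C\sqrt{\big(V(t_0)+T_0\big)\,T_0\,(1+T_0)},
$$

which implies (4.5). The last assertion follows from Theorem 4.4. ∎

## 5 Existence of maximal slicings and main theorem

It remains to construct the slicing when the echo time is finite. The method is that of Bartnik [1984]. We include the argument because our metrics are only $C^{1,1}$.

Let $n_0$ be the future unit normal of the level sets of $t$. The *tilt* of a slice is $v=-\mathsf g(n_0,n)\ge1$.

**Lemma 5.1.** *The maximal slices contained in a compact slab $[t_1,t_2]\times\mathcal B$ have bounded tilt. The bound is uniform over compact families of piecewise smooth metrics with the same interfaces.*

*Proof.* Write the spacetime gradient of $t$ as $-n_0/\ell$, and let $Y$ be the part of $n_0$ tangent to the slice. On the slice, $|Y|^2=v^2-1$ and $\nabla t=-Y/\ell$. Unit vectors tangent or normal to the slice have components of size $O(v)$. Using $\operatorname{tr}K=0$ and the Codazzi equation, we find

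$$
\nabla v=-KY+O(v^2),\qquad\Delta v=v|K|^2+O\big(v^2|K|+v^3\big),\qquad\Delta t=O(v^2).
$$

We consider $\zeta=\log v+\mu t$ for a constant $\mu$ with $|\mu|$ large.

Suppose that $\zeta$ has an interior maximum with $v>2$. At this point $\nabla v=\mu vY/\ell$, so that $K(Y,Y)/|Y|^2=-\mu v/\ell+O(v)$. Since $K$ is trace free, $|K|^2\ge\frac32\big(K(Y,Y)/|Y|^2\big)^2$. Hence the continuous lower bound for $\Delta\zeta$ provided by the formulas above is, at this point, at least

$$
\tfrac56|K|^2-\frac{\mu^2v^2}{\ell^2}-C(1+|\mu|)v^2\;\ge\;\Big(\frac{\mu^2}{4\ell^2}-C'(1+|\mu|)\Big)v^2>0.
$$

This contradicts the maximum principle. So $v\le2$ at every interior maximum of $\zeta$.

Now let $x$ be a point where $v$ is largest on the boundary. Since $t$ is constant there, $x$ also maximizes $\zeta$ on the boundary. If $v(x)\le2$, then $\zeta$ attains its maximum at a point with $v\le2$.

If $v(x)>2$, note that $Y$ is parallel to $s$ at $x$. Moreover $K(s,s)=-\operatorname{tr}_\Sigma K=O(v)$, because the boundary is one of the spheres $\Sigma_t$. Hence $s(\log v)=O(v)$, while $|s(t)|\ge v/2\ell$. For one of the two signs of $\mu$, the function $\zeta$ thus increases inwards at $x$, and its maximum is interior.

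In all cases, $v\le2e^{|\mu|(t_2-t_1)}$. ∎

**Proposition 5.2.** *Assume that the echo time $T$ is finite. If the body is stationary or satisfies the SEC, then it admits a maximal slicing. In the stationary case the slicing can be chosen with $V$ constant.*

*Proof.* (1) *Compactness.* If $f$ defines a slice spanning $\Sigma_{t_0}$, then $t-f$ increases along future causal curves. Thus $t_-\le t_0\le t_+$ on the slice. Since also $t_-\le t\le t_+$, we get

$$
|f-t_0|\le T.\tag{5.1}
$$

By Lemma 5.1, the maximal surface equation is uniformly elliptic on its solutions. The global Hölder estimate for the gradient (Gilbarg and Trudinger [2001, Theorem 13.7]) and the linear theory then bound them in $W^{3,p}$. So the maximal slices with $t_0$ in a compact interval form a compact set in $W^{2,p}$.

(2) *Existence of one slice.* On the slab $|t|\le T+1$, choose a product metric $\mathsf g_*=-C\,dt^2+\varepsilon g_0$ with $\mathsf g_*\le\mathsf g$ as quadratic forms. Consider the Lorentzian metrics $(1-\delta)\mathsf g+\delta\mathsf g_*$, $\delta\in[0,1]$.

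A graph which is spacelike for one of them is spacelike for $\mathsf g$. Hence (5.1) with $t_0=0$, and the estimates of step (1), hold uniformly in $\delta$. For $\delta=1$ the only maximal slice spanning $\Sigma_0$ is $f=0$, by the maximum principle, and it is nondegenerate. The Leray-Schauder degree, taken on a bounded open set of uniformly spacelike $C^{1,1/2}$ graphs or with any smaller Hölder exponent supplied by step (1), is therefore nonzero. This gives a maximal slice $\mathcal S_0$ for $\mathsf g$.

(3) *The case of the SEC.* Here $q\ge0$, so the linearized operator $\Delta-q$ is invertible with Dirichlet conditions. The implicit function theorem and step (1) continue $\mathcal S_0$ to a $C^1$ family $\mathcal S_t$ for all $t\geq0$. Its lapse solves (2.6) and is positive on the boundary, hence positive everywhere.

(4) *The stationary case.* Set $\mathcal S_\tau=\phi_\tau(\mathcal S_0)$. This hypersurface is a graph, since its projection along $\partial_t$ is a covering of $\mathcal B$ which is one-to-one over $\Sigma$. For large $\tau$ it lies above $\mathcal S_0$.

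As $\tau>0$ decreases, a first contact with $\mathcal S_0$ would be interior, and the strong maximum principle excludes this. Hence $\mathcal S_\tau$ lies above $\mathcal S_0$ for all $\tau>0$, and $N\ge0$. By (2.6) and the strong maximum principle, $N>0$. The slices are isometric, so $V$ is constant. ∎

These results combine into the main theorem.

**Theorem 5.3 (Buchdahl theorem without symmetry).** *Consider a body which satisfies the dominant energy condition and has a supercritical boundary. Its echo time is infinite in each of the following cases:*

**(i)** *the body is stationary; it then contains a black or white hole;*

**(ii)** *the body is smooth and satisfies the strong energy condition;*

**(iii)** *the body is time-periodic and satisfies the strong energy condition.*

*Proof.* Suppose that $T<\infty$, and take the slicing of Proposition 5.2. By Theorem 4.4, $V(t)\to\infty$.

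In case **(i)** this is impossible, because $V$ is constant. The presence of a black or white hole then follows from §2.1.

In case **(ii)** we have $T(t)\le T$, since $t_-\le t$ on $\mathcal S_t$. Theorem 4.5 then shows that $V$ is bounded, a contradiction.

In case **(iii)**, let $\tau$ be the period. Each $\mathcal S_{j\tau}$, $j\in\mathbb N$, is isometric to a maximal slice spanning $\Sigma_0$. These slices form a compact set, so $V(j\tau)$ is bounded, again a contradiction. ∎

## 6 Examples

We say that a body is *matched* to an exterior along $r=R$ if there is a $t$-preserving diffeomorphism from $\partial\mathcal N$ to the tube $\{r=R\}$ which identifies the induced metrics and the extrinsic curvatures. These are the Israel-Darmois conditions. The diffeomorphism need not preserve $\partial_t$, so the tube may lie in the ergoregion.

### 6.1 Schwarzschild exterior

Here $\alpha^2=1-2M/R$, $L\le R$, and $\Theta=\chi=m=0$. Also

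$$
H=\frac{2\alpha}R,\qquad \alpha k=\frac{1+3\alpha^2}{2R},\qquad I=\frac{4\pi R^2}{\alpha}.
$$

We can take $\kappa=1/2R$, $h=2\alpha^2/R$, $\Gamma=4\alpha/R$ and $b=1$. Condition (2.3) becomes

$$
\alpha^\theta<\frac{1-\theta}{2\cdot16^{1+\theta}}.
$$

For $\theta=9/10$ it holds whenever $\alpha\le10^{-4}$. The boundary is thus supercritical if $2M/R\ge1-10^{-8}$.

As $R\to2M$, the lower bound (4.2) tends to $\pi M^2/2$. It has the same order as the rate $3\sqrt3\,\pi M^2$ found inside a Schwarzschild black hole.

### 6.2 Kerr exterior

In Boyer-Lindquist coordinates the Kerr metric is

$$
-\frac{\varrho^2\Delta_r}{\mathcal A}dt^2+\frac{\mathcal A}{\varrho^2}\sin^2\!\vartheta\,(d\phi-\varpi\,dt)^2+\frac{\varrho^2}{\Delta_r}dr^2+\varrho^2d\vartheta^2,
$$

where

$$
\varrho^2=r^2+a^2\cos^2\vartheta,\quad\Delta_r=r^2-2Mr+a^2,\quad\mathcal A=(r^2+a^2)^2-\Delta_ra^2\sin^2\vartheta,\quad\varpi=\frac{2Mar}{\mathcal A}.
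$$

We assume $|a|<M$ and $R>r_+=M+\sqrt{M^2-a^2}$.

**Proposition 6.1.** *The tube $\{r=R\}$ is supercritical if $R-r_+\le10^{-13}(M^2-a^2)^2/M^3$.*

*Proof.* Set $E=R^2+a^2$. On the tube,

$$
R^2\le\varrho^2\le E\le2R^2,\qquad\varrho^2E\le\mathcal A\le E^2,\qquad\partial_r\mathcal A\ge3RE.
$$

We have $\alpha^2=\varrho^2\Delta_R/\mathcal A$ and $dA=\sqrt{\mathcal A}\sin\vartheta\,d\vartheta\,d\phi$. The vector field $X=\partial_t+\varpi\partial_\phi$ preserves both, so $\Theta=m=0$. The form $\omega$ is a function of $\vartheta$ times $d\phi$. It is therefore divergence free, and $\chi=0$.

(1) *The conformal radius.* The metric of $\Sigma_t$ is

$$
\frac{\mathcal A}{\varrho^2}\sin^2\vartheta\,(dy^2+d\phi^2),\qquad dy=\frac{\varrho^2\,d\vartheta}{\sqrt{\mathcal A}\sin\vartheta},\qquad y(\pi/2)=0.
$$

We take $\gamma_0=(dy^2+d\phi^2)/\cosh^2y$. Since $\varrho^2\le\sqrt{\mathcal A}$, we have $|y|\le|\log\tan(\vartheta/2)|$, that is, $\sin\vartheta\cosh y\le1$. Hence $\lambda\le\sqrt{\mathcal A}/\varrho$, and $L\le E/R$.

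(2) *The constants.* From $\alpha\nu=\Delta_R\,\mathcal A^{-1/2}\partial_r$ we get

$$
\alpha k=\frac{\Delta_R}{\sqrt{\mathcal A}}\,\partial_r\log\big(\varrho\sqrt{\Delta_r}\big)\ge\frac{R-M}{2R^2}=:\kappa,\qquad
\alpha H=\frac{\Delta_R\,\partial_r\mathcal A}{2\mathcal A^{3/2}}\ge\frac{3\Delta_R}{8R^3}=:h.
$$

Moreover $I\ge4\pi RE/\sqrt{\Delta_R}$, so we can take $\Gamma=4\sqrt{\Delta_R}/R^2$. Since $R^2\Delta_R/E^2\le\alpha^2\le\Delta_R/E$, we can take $b\le\sqrt2$.

(3) *The criterion.* For $\theta=2/3$, condition (2.3) reads $h^3\kappa^5>27(2b)^5\Gamma^8$. It is implied by

$$
\Delta_R<2^{-75/2}\,\frac{(R-M)^5}{R^3}.
$$

Now $\Delta_R\le2(R-r_+)(R-M)$. The function $(R-M)^4/R^3$ is increasing in $R$, so it is at least $(M^2-a^2)^2/8M^3$. It therefore suffices that

$$
R-r_+<2^{-83/2}\,\frac{(M^2-a^2)^2}{M^3},
$$

and $2^{-83/2}>10^{-13}$. ∎

Together with Theorem 5.3, this proves the result announced in the introduction.

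**Corollary 6.2.** *Let a body with finite echo time satisfy the DEC and one of the conditions* **(i)**–**(iii)** *of Theorem 5.3. If it is matched to a subextremal Kerr exterior along $r=R$, then (1.1) holds. If $a=0$, then $2M/R<1-10^{-8}$.*

**Remark 6.3 (Exteriors close to Kerr).** Inequality (2.3) is strict. The functions $\alpha,k,H,\Theta,m$ depend continuously on the boundary data in the $C^2$ topology, and so does $\chi$, which solves $\Delta_\Sigma\chi=\operatorname{div}_\Sigma\omega$. The conformal radius is upper semicontinuous, since the uniformizing map can be chosen to depend continuously on the metric. Hence Theorem 5.3 also applies to every boundary whose induced metric and extrinsic curvature are, uniformly for $t\ge0$, sufficiently $C^2$-close to those of a tube in Proposition 6.1.

### 6.3 Circularly rotating bodies

The constants improve considerably when the boundary angle is known. Suppose that the level sets of $t$ are maximal and orthogonal to the boundary. This is the case for the stationary axisymmetric bodies invariant under $(t,\phi)\mapsto(-t,-\phi)$, which are the usual models of rotating stars. Then $\eta=0$, and under the DEC alone Proposition 4.1 becomes a bound on the GHY integrand:

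$$
\int_{\Sigma_t}(k+H)\,dA\le16\pi L.\tag{6.1}
$$

For a Kerr exterior, the formulas of §6.2 give $H>0$, $\int k\,dA\ge4\pi(R-M)\sqrt{E/\Delta_R}$ and $L\le E/R$. Hence $(R-M)^2\le32\Delta_R$. Since $(R-M)^2=\Delta_R+M^2-a^2$, we obtain

$$
\Delta_R\ge\frac{M^2-a^2}{31},\qquad\text{and so}\qquad R-r_+\ge\frac{\sqrt{M^2-a^2}}{63}.
$$

For $a=0$, keeping the term $H$ in (6.1) gives $1+7\alpha^2\le8\alpha$, that is, $2M/R\le48/49$. This is the constant which Andréasson [2008] derives from the DEC in the static spherical case.

## 7 Conclusion

We have shown that the dominant energy condition restricts the Israel-Darmois data of a body that light crosses in bounded time, whatever its spatial structure. For stationary bodies, and for smooth time-dependent bodies obeying the strong energy condition, the restriction keeps the matching surface at a definite distance from a subextremal Kerr horizon. If the surface comes closer, maximal slices gain volume at a linear rate. In the smooth case with the strong energy condition, the escape time from them grows at least like $\sqrt t$.

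Two questions remain open. The first is the optimal constant in (1.1), which §6.3 suggests is much larger than ours. The second concerns the time-dependent case, where we have proved that the echo time is infinite but not that an event horizon forms. It would be interesting to know whether a supercritical boundary always encloses a trapped surface.
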